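\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\TSO}{\mathsf{T_{SO}}}
\newcommand{\TBO}{\mathsf{T_{BO}}}
\newcommand{\dred}{d_{\mathsf R}}
\newcommand{\dblue}{d_{\mathsf B}}
\newcommand{\eps}{\varepsilon}

\title{On Distributed Degree Splitting in Arbitrary Ratios:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degree splitting is one of the basic distributed problems for which randomness gives an exponential speedup. Brandt, Kuhn, and Parsaeian proved that this holds for every splitting ratio. For each $y<\Delta$, they color the edges red and blue so that every node of maximum degree $\Delta$ has $y$ or $y+1$ red edges and all other nodes have a nearly proportional number. This takes $\widetilde O(\Delta)\cdot\log n$ deterministic or $\widetilde O(\Delta)\cdot\log\log n$ randomized rounds in the \LOCAL{} model. We give a short proof of the full theorem in two steps.
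\begin{itemize}
\item We partition the edges into trails of length $O(\Delta)$ with at most two trail ends at each node. Alternating the colors along these trails gives balanced splittings.
\item We obtain all other ratios by rounding uniform edge weights one bit at a time. A single telescoping sum handles all ratios and all degrees.
\end{itemize}
The only subroutines are sinkless orientation, maximal independent set, and maximal matching. The proof also improves the round complexity by more than a $\log\Delta$ factor.
\end{abstract}

\section{Introduction and Related Work}

A central question about locally checkable labeling problems~\cite{NS95} is when randomness helps to solve them. The standard example of an exponential gain is sinkless orientation. On bounded-degree graphs, its complexity in the \LOCAL{} model is $\Theta(\log n)$ for deterministic and $\Theta(\log\log n)$ for randomized algorithms~\cite{BFH16,CKP19,GS17}. Degree splitting problems ask for much more, but behave in the same way.

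\paragraph{Balanced Degree Splitting.}
Here the edges must be oriented, or colored red and blue, so that each node has about equally many edges of both kinds. The difference is called the discrepancy of the node. Improving on Ghaffari and Su~\cite{GS17}, Ghaffari et al.~\cite{GHK20} achieved discrepancy $2$ for orientations and $4$ for colorings. They decompose the graph into short trails by repeated bootstrapping, with separate arguments for degrees $3$ and $5$. Using that algorithm as a subroutine, Brandt, Kuhn, and Parsaeian~\cite{BKP25} achieved discrepancy $2$ for colorings and for mixtures of the two problems.

Maus, Nolin, and Schager~\cite{MNS26} recently gave another approach to balanced splitting, based on hypergraph sinkless orientation~\cite{BMN25}. They obtain discrepancy $\eps d(v)+2$ in $O(\eps^{-1}\log n)$ deterministic rounds. With a new algorithm for the hypergraph problem, they obtain it in $O(\eps^{-1}10^{\log^*\eps^{-1}}\log\log n)$ randomized rounds.

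\paragraph{Splitting in Arbitrary Ratios.}
Tutte~\cite{Tut78} showed that every $\Delta$-regular graph has a spanning subgraph with all degrees in $\{y,y+1\}$, for any $0\le y<\Delta$. The main theorem of~\cite{BKP25} is a distributed version of this fact that also controls the nodes of smaller degree in irregular graphs. It is the upper bound behind their classification of the randomized complexity of edge $2$-coloring problems, and we know of no other proof. The argument in~\cite{BKP25} reduces the problem for $y$ to the problems for $2y$ and $2y\pm1$ modulo $\Delta-1$. It verifies each reduction by a nested case analysis on fractional parts, and then shows that a short chain of reductions reaches a base case.

\subsection{Our Contributions}

We reprove this theorem~\cite[Theorem~1.4]{BKP25} together with the balanced splitting theorem on which it rests~\cite[Theorem~1.1]{BKP25}. We do not consider the independent results of that paper on unbalanced orientations.

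Let $\TSO$ denote the time for sinkless orientation, that is, $O(\log n)$ deterministically and $O(\log\log n)$ with high probability. The bounds of~\cite{BKP25} are stated in terms of
\[
\TBO(\Delta)=\Delta\cdot\log\Delta\cdot(\log\log\Delta)^{1.71}\cdot\TSO ,
\]
the time of the balanced orientation algorithm of~\cite{GHK20}. Our statements have $O(\Delta)\cdot\TSO$ in place of $\TBO(\Delta)$. We use neither that algorithm nor hypergraph sinkless orientation.

\paragraph{Balanced Splitting from Short Trails.}
Our starting point is a local substitute for an Euler tour.

\begin{theorem}\label{thm:trails}
Let $G$ be a multigraph with $n$ nodes, $n^{O(1)}$ edges, and maximum degree $\Delta$. In $O(\Delta)\cdot\TSO$ rounds, one can partition its edges into trails of length $O(\Delta)$ so that at most two trail ends lie at each node.
\end{theorem}

As in~\cite{BKP25}, suppose that each edge has type $\mathsf C$ or type $\mathsf O$. A red-blue coloring of the half-edges is \emph{valid} if the two halves of each $\mathsf C$-edge have equal colors and the two halves of each $\mathsf O$-edge have different colors. We write $\dred(v)$ and $\dblue(v)$ for the numbers of red and blue half-edges at $v$.

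\begin{theorem}\label{thm:balanced}
Let $G$ be a loopless $n$-node multigraph with edge types and maximum degree $\Delta$. In $O(\Delta)\cdot\TSO$ rounds, one can compute a valid coloring with $|\dred(v)-\dblue(v)|\le2$ for all $v$. If every edge has type $\mathsf C$, one can ensure that
\begin{equation}\label{eq:onesided}
-1\le \dred(v)-\dblue(v)\le 2,
\qquad\text{or equivalently,}\qquad
\dred(v)\in\bigl\{\lfloor d(v)/2\rfloor,\ \lfloor d(v)/2\rfloor+1\bigr\}.
\end{equation}
\end{theorem}

We first construct the trails for degree $3$. Iterating this construction handles all degrees with polynomial overhead, and one speedup step makes the overhead linear. Colors and edge types enter only once the trails are known.

Several ideas here come from earlier work. Joining outgoing edges, and alternating between trails and orientations, are due to~\cite{GHK20}. From~\cite[Section~3]{BKP25} we take the ideas of giving two edges to each cluster and of varying the accuracy with the current degree, as well as the matching argument for~\eqref{eq:onesided}. The simplification comes from making the degree-$3$ step produce trails instead of colors. It can then be iterated, so it replaces the balanced orientation subroutine, and it treats clusters with and without cycles alike.

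\paragraph{Red-Blue Splitting in Arbitrary Ratios.}
We now state the problem and the main theorem.

\begin{definition}[{\cite[Definition~1.3]{BKP25}}]\label{def:pi}
Let $\Delta\ge2$ and $0\le y<\Delta$ be integers. For $1\le d<\Delta$, put $\tau_d=\frac{d}{2\Delta}$ and $\tilde x_d=\frac d\Delta(y+\frac12)$, and let $\alpha_d$ and $\beta_d$ be the integer and fractional parts of $\tilde x_d$. A red-blue edge coloring of a graph of maximum degree $\Delta$ solves $\Pi(y)$ if the following hold.
\begin{itemize}
\item Every node $v$ of degree $\Delta$ has $\dred(v)\in\{y,y+1\}$.
\item For each $1\le d<\Delta$, there is an $x_d\in\{\alpha_d,\alpha_d+1\}$ with $|\dred(v)-x_d|\le1$ for all nodes $v$ of degree $d$. Moreover, $x_d=\alpha_d$ if $\beta_d\le\tau_d$, and $x_d=\alpha_d+1$ if $\beta_d\ge1-\tau_d$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
For every $0\le y<\Delta$, there is an algorithm that solves $\Pi(y)$ on $n$-node graphs of maximum degree $\Delta$ in $O(\Delta\log\Delta)\cdot\TSO$ rounds.
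\end{theorem}

We give every edge the weight $a/2^k\approx y/\Delta$ and round the weights to $0$ or $1$, one bit at a time. This method is classical~\cite{LSV86}; see~\cite{Alo03,Fis20} for its use in matching algorithms. By itself, it loses too much to leave only two possible red degrees. However, as is also used in~\cite{BKP25}, the asymmetry of~\eqref{eq:onesided} can be reversed by exchanging the colors. Our observation is that the binary digits of $a\Delta-2^ky$ say exactly when to exchange them. This choice cancels the error made in approximating $y/\Delta$, and the same formula gives the conditions for smaller degrees.

\section{Model and Definitions}

\paragraph{Communication Model.}
In the \LOCAL{} model, nodes have unique $O(\log n)$-bit identifiers, know $n$ and $\Delta$, and exchange unbounded messages with their neighbors in synchronous rounds. Auxiliary graphs may have loops and parallel edges. Every edge has two half-edges, and $d(v)$ counts the half-edges at $v$. All graphs have size $n^{O(1)}$.\footnote{This is no restriction in Theorem~\ref{thm:balanced}. Two parallel edges of the same type can be colored in opposite ways and removed without changing $\dred-\dblue$ anywhere. After all such pairs are removed, the degrees are below $2n$.}

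\paragraph{Subroutines.}
We use the following published results.
\begin{itemize}
\item \emph{Sinkless orientation.} In $\TSO$ rounds, any multigraph can be oriented so that each node of degree at least $3$ has an outgoing edge (\cite{GS17}; see \cite[Corollary~2.3]{GHK20}).
\item \emph{Symmetry breaking.} Deterministically, a maximal matching takes $O(\Delta+\log^*n)$ rounds, and a maximal independent set in a bounded-degree graph takes $O(\log^*n)$ rounds~\cite{PR01}.
\end{itemize}
Only sinkless orientation uses randomness. We call it $\log^{O(1)}n$ times, so all calls succeed with high probability.

\paragraph{Links and Trails.}
A \emph{link} is a pair of half-edges at the same node. A set of disjoint links glues the edges into chains, and we call it a \emph{linkage} if no chain is cyclic. The chains are then its \emph{trails}. A half-edge in no link is \emph{free}. Thus each trail ends in two free half-edges, possibly at the same node, and the number of free half-edges at $v$ has the parity of $d(v)$. The \emph{length} of a linkage is the largest number of edges in a trail. Its \emph{trail graph} has the same nodes and one edge joining the ends of each trail, so its half-edges are the free half-edges. Three facts follow from these definitions.
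\begin{enumerate}
\item[(F1)] If a linkage has length $\ell$, a round on its trail graph can be simulated in $\ell$ rounds. Adding a linkage of length $\ell'$ of the trail graph gives a linkage of length at most $\ell\ell'$.
\item[(F2)] Call the half-edge at which an oriented edge starts its \emph{tail}. Disjoint links between tails form a linkage of length at most $2$, because every edge has only one tail.
\item[(F3)] To \emph{split} a node is to distribute its half-edges among several copies of it. A linkage or orientation of the split graph is also one of the original graph.
\end{enumerate}

\section{Balanced Degree Splitting from Short Trails}

In this section we prove Theorems~\ref{thm:trails} and~\ref{thm:balanced}. We begin with nodes of degree $3$.

\begin{lemma}\label{lem:cubic}
Let $H$ be a multigraph with all degrees in $\{1,3\}$. In $O(\TSO)$ rounds, one can compute a linkage of length $O(1)$ that has a link at every node of degree $3$.
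\end{lemma}

\begin{proof}
We may assume that $H$ is $3$-regular: add a loop at each node of degree $1$, and delete these loops and their links at the end. Every component now has an even number of nodes. In a component with two nodes, an Euler trail gives the required links. So assume that all components have at least four nodes.

\emph{Contracting.} Compute a maximal independent set $S$ of $H^6$. Each node joins the cluster of its nearest node in $S$, with ties broken by identifier. The clusters are connected and have radius at most $6$, and hence constant size. Each contains the ball of radius $3$ around its center, and hence at least four nodes. Contract a spanning tree of each cluster, keeping all non-tree edges, including those that become loops. A tree with $t$ nodes becomes a node of degree $3t-2(t-1)=t+2\ge6$. Split each such node into two copies of degree at least $3$ and compute a sinkless orientation. Each contracted node then has at least two tails, and it links two of them. By (F2), all trails have at most two edges.

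\emph{Expanding.} Undo the contractions one edge at a time, keeping exactly one link at each node. Suppose that a node is expanded into a tree edge $e=\{u,v\}$. If its link has one half-edge at $u$ and one at $v$, insert $e$ into the trail between these two half-edges. Otherwise the link lies at one node, say $u$. Then $v$, which has degree at least $3$, has a free half-edge not belonging to $e$, and we link it to $e$. In both cases $u$ and $v$ have one link each, and we have only added $e$ to an existing trail.

At the end, each trail still has at most two non-tree edges. It therefore meets at most three clusters and has constant length. Apart from the independent set and the sinkless orientation, all steps take $O(1)$ rounds.
\end{proof}

Repeating this step proves Theorem~\ref{thm:trails} for bounded degrees.

\begin{lemma}\label{lem:poly}
There is a constant $c\ge1$ with the following property. In a multigraph of maximum degree at most $D$, one can compute in $O(D^c)\cdot\TSO$ rounds a linkage of length $O(D^c)$ with at most two free half-edges at each node.
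\end{lemma}

\begin{proof}
Split each node of degree $d$ into $\lfloor d/3\rfloor$ copies of degree $3$ and at most two copies of degree $1$. Apply Lemma~\ref{lem:cubic}, undo the splitting, and pass to the trail graph. The new degree $d'=d-2\lfloor d/3\rfloor$ satisfies $d'-2\le(d-2)/3$. After $r=\lceil\log_3D\rceil$ repetitions, all degrees are thus at most $2$. Let the constant $L\ge3$ bound the length in Lemma~\ref{lem:cubic}. By (F1), the final length is at most $L^r$ and the time is $O(L^r)\cdot\TSO$. We can take $c=\log_3L$.
\end{proof}

To make the dependence on the degree linear, we apply Lemma~\ref{lem:poly} only to nodes that have been split into small copies.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:trails}.}]
Put $\delta=1/(2c)\le1/2$. On a multigraph of maximum degree at most $D$, where $D\ge1$, one \emph{phase} works as follows. Split each node into at most $\lceil D^{1-\delta}\rceil$ copies of degree at most $\lceil D^\delta\rceil$. Apply Lemma~\ref{lem:poly} and orient each trail from one end to the other. This takes $O(\sqrt D)\cdot\TSO$ rounds, and the indegree of each copy exceeds half its degree by at most $1$. Keep only this orientation, and undo the splitting. Each node now links its tails in pairs, leaving at most one of them free. By (F2), this is a linkage of length at most $2$. We pass to its trail graph, whose maximum degree is at most
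\[
\frac D2+\lceil D^{1-\delta}\rceil+1\ \le\ \frac D2\bigl(1+6D^{-\delta}\bigr).
\]

Run phases with the degree bounds $D_0=\Delta$ and $D_{i+1}=\frac{D_i}2(1+6D_i^{-\delta})$, and stop at the first $m$ with $D_m\le12^{1/\delta}$. Note that $D_m\ge1$. For $i<m$ we have $D_{i+1}\le\frac34D_i$, so $\sigma:=\sum_{i<m}D_i^{-\delta}=O(1)$ by comparison with a geometric series. Consequently,
\[
2^iD_i\le e^{6\sigma}\Delta=O(\Delta)\qquad\text{for all }i\le m .
\]
By (F1), the total time of the phases is $O(\TSO)$ times
\[
\sum_{i<m}2^i\sqrt{D_i}\ =\ O(\Delta)\sum_{i<m}D_i^{-1/2}\ \le\ O(\Delta)\cdot\sigma\ =\ O(\Delta).
\]
The phases give a linkage of length at most $2^m=O(\Delta)$ whose trail graph has constant degree. Applying Lemma~\ref{lem:poly} to this trail graph and using (F1) completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:balanced}.}]
Apply Theorem~\ref{thm:trails}. Color the half-edges of each trail in order, keeping the color across each $\mathsf C$-edge and changing it across each $\mathsf O$-edge and each link. This gives a valid coloring in $O(\Delta)$ rounds. Only free half-edges contribute to $\dred(v)-\dblue(v)$, which proves the first claim.

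Now let all edges have type $\mathsf C$. Compute a maximal matching $M$ of the subgraph induced by the nodes of even degree, and color it red. The unmatched nodes of even degree form an independent set $I$, and all other nodes have odd degree in $G-M$. Each node of $I$ links all its half-edges in pairs. Since its edges can be oriented away from $I$, (F2) shows that this is a linkage of $G-M$ of length at most $2$. Extend it by applying Theorem~\ref{thm:trails} to its trail graph, and color the resulting trails as above. Nodes of $I$ have no free half-edge, and by parity all other nodes have exactly one. Hence $\dred(v)-\dblue(v)\in\{-1,0,1\}$ in $G-M$. The matching adds $0$ or $1$, which gives~\eqref{eq:onesided}.
\end{proof}

\section{Degree Splitting in Arbitrary Ratios}

We now deduce Theorem~\ref{thm:main} from~\eqref{eq:onesided}. The next lemma approximates an affine function of the degree. Its slope is set by the initial edge weights, and its offset is set by the color exchanges.

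\begin{lemma}\label{lem:round}
Let $N=2^k$, and let $0\le a\le N$ and $0\le b<N$ be integers. With $k$ applications of Theorem~\ref{thm:balanced} to subgraphs of a graph $G$, one can color its edges red and blue so that every node $v$ satisfies
\begin{equation}\label{eq:window}
-1\ <\ \dred(v)-\frac{a\cdot d(v)-b}{N}\ <\ 2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $b=\sum_{i<k}b_i2^i$ with $b_i\in\{0,1\}$, and give every edge the weight $w_0(e)=a$. In step $i=0,\dots,k-1$, color the edges of odd weight according to~\eqref{eq:onesided}, and exchange red and blue if $b_i=1$. Let $\chi_i(e)$ be $+1$ on red edges, $-1$ on blue edges, and $0$ on edges of even weight. Set
\[
w_{i+1}(e)=\frac{w_i(e)+\chi_i(e)}2 .
\]
This halves each weight and rounds it up or down. By induction, $w_i(e)$ is an integer between $0$ and $2^{k-i}$. In the output, $e$ is red if $w_k(e)=1$ and blue if $w_k(e)=0$.

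Fix a node $v$ and let $s_i=\sum_{e\ni v}w_i(e)$, so that $s_0=a\cdot d(v)$ and $s_k=\dred(v)$. The number $2s_{i+1}-s_i=\sum_{e\ni v}\chi_i(e)$ lies in $[-1,2]$ if $b_i=0$ and in $[-2,1]$ if $b_i=1$. Thus
\[
-1\ \le\ 2s_{i+1}-s_i+b_i\ \le\ 2 .
\]
Multiplying by $2^i$ and summing over $i<k$ gives
\[
-(N-1)\ \le\ N\cdot\dred(v)-a\cdot d(v)+b\ \le\ 2(N-1).
\]
Dividing by $N$ proves~\eqref{eq:window}.
\end{proof}

An open interval of length $3$ contains at most three integers, and only two if its endpoints are integers. We choose $a$ and $b$ so that the latter happens at degree $\Delta$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}.}]
Let
\[
k=\lceil\log_2\Delta\rceil,\qquad N=2^k,\qquad a=\lceil yN/\Delta\rceil,\qquad b=a\Delta-yN .
\]
Then $0\le a\le N$ and $0\le b<\Delta\le N$, so Lemma~\ref{lem:round} applies. In $O(\Delta\log\Delta)\cdot\TSO$ rounds, it gives $z_d-1<\dred(v)<z_d+2$ for every node $v$ of degree $d$, where
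\[
z_d=\frac{ad-b}N=\frac{dy}\Delta-\Bigl(1-\frac d\Delta\Bigr)\frac bN .
\]
Since $z_\Delta=y$, nodes of degree $\Delta$ have $\dred(v)\in\{y,y+1\}$.

For $1\le d<\Delta$, put $x_d=\lceil z_d\rceil$. Nodes of degree $d$ then have $|\dred(v)-x_d|\le1$. In the notation of Definition~\ref{def:pi}, we have $z_d=\tilde x_d-\tau_d-(1-2\tau_d)\,b/N$. As $0\le b/N<1$ and $\tau_d<1/2$,
\[
\tilde x_d-(1-\tau_d)\ <\ z_d\ \le\ x_d\ <\ z_d+1\ \le\ \tilde x_d+(1-\tau_d).
\]
So $|x_d-\tilde x_d|<1-\tau_d$. This means that either $x_d=\alpha_d$ and $\beta_d<1-\tau_d$, or $x_d=\alpha_d+1$ and $\beta_d>\tau_d$, which is the requirement of Definition~\ref{def:pi}.
\end{proof}

\section{Conclusions}

We derived degree splitting in arbitrary ratios from sinkless orientation through one trail decomposition and one telescoping sum. For bounded-degree graphs, the speedup step is unnecessary, because Lemma~\ref{lem:poly} can replace Theorem~\ref{thm:trails}.

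The proof also gives a bound for approximate splitting. For $0<\eps\le1$, split each node into copies of degree $2\lceil1/\eps\rceil$ and at most one smaller copy, and apply Theorem~\ref{thm:balanced}. In $O(\eps^{-1})\cdot\TSO$ rounds, this yields discrepancy at most $\eps d(v)+2$, and at most $\eps d(v)+1$ if $d(v)$ is odd. This matches the deterministic bound of~\cite{MNS26} and removes the factor $10^{\log^*\eps^{-1}}$ from their randomized bound. We leave open whether the factor $\log\Delta$ in Theorem~\ref{thm:main} can be avoided.

\end{document}
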